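\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spec}{spec}

\begin{document}
\allowdisplaybreaks

\title[Singular solutions of the nonlinear Schr\"odinger equation]{Singular solutions of the stationary nonlinear Schr\"odinger equation: all exponents, rough coefficients and prescribed singular sets}
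\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35Q55, 35J61; Secondary: 35A21, 35J08, 35J10}
\keywords{nonlinear Schr\"odinger equation, distributional solutions, singular sets, supercritical exponents, degree theory}

\begin{abstract}
We study $-\Delta u+V(x)u=\Gamma(x)|u|^{p-1}u$ in $\R^n$, $n\geq3$, where $V$ is of Kato class, $-\Delta+V$ has positive spectrum and $\Gamma$ is bounded and measurable. We prove that a nonnegative distributional solution which is not locally bounded exists if and only if $p\geq\frac n{n-2}$ and $\Gamma>0$ on a set of positive measure. There is no upper bound on $p$, and the solution can be chosen positive and exponentially decaying. If $\frac n{n-2}\leq p<\frac{n+2}{n-2}$, every nonempty closed set in which the Lebesgue points of $\Gamma$ with positive value are dense is the singular set of a positive solution. This range is optimal already for a single point. For all $p\geq\frac n{n-2}$ the same holds if these Lebesgue points have positive Hausdorff measure of dimension $n-\frac{2p}{p-1}$ in every nonempty relatively open part of the set.
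\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with unbounded solutions of the stationary nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
-\Delta u+V(x)u=\Gamma(x)|u|^{p-1}u\quad\text{in }\R^n,\qquad n\geq3,
\end{equation}
when $L:=-\Delta+V$ has positive spectrum. Mandel and Reichel \cite{MR} showed that for $1<p<\frac n{n-2}$ such solutions are excluded by regularity theory. Under H\"older-type conditions on $V,\Gamma$ at the origin they also constructed an exponentially decaying distributional solution with a point singularity, for $\frac n{n-2}<p<\frac n{n-2}+\eps$ and some small $\eps>0$. They left open the case $p=\frac n{n-2}$.

\smallskip

More is known for constant coefficients. Radial singular solutions were studied by Aviles \cite{Av}, Ni-Serrin \cite{NS} and Johnson-Pan-Yi \cite{JPY}. For the model equation $-\Delta u=u^p$ in a bounded domain, arbitrary closed singular sets were obtained by Pacard \cite{Pa1} for $p=\frac n{n-2}$ and by Chen-Lin \cite{CL} for $\frac n{n-2}<p<1+\frac4{n-4+2\sqrt{n-1}}$. The latter bound lies below $\frac{n+2}{n-2}$ and expresses the stability of the radial singular solution. Mazzeo-Pacard \cite{MP} treated finite sets up to $\frac{n+2}{n-2}$, and smooth $k$-dimensional submanifolds for $\frac{n-k}{n-k-2}<p<\frac{n-k+2}{n-k-2}$. For the lower endpoint see also Chan-DelaTorre \cite{CD}, and for $p=\frac{n+2}{n-2}$ see Schoen \cite{Sch}. Since $n-k\geq3$, none of these results reaches beyond $p=5$. Very recently Ao-Katayama-Wei \cite{AKW} and Song-Zou \cite{SZ} constructed isolated \emph{boundary} singularities for subcritical exponents far from the corresponding threshold.

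\smallskip

Here we determine exactly when \eqref{nls} has a nonnegative singular solution. We allow all exponents and require no continuity of the coefficients. We also prescribe the singular set. To our knowledge, even for $V=\Gamma=1$ it was not known that decaying positive singular solutions exist for $p>5$, or that every closed set occurs for all $p\in[\frac n{n-2},\frac{n+2}{n-2})$.

\smallskip

We use no approximate solution and do not invert a linearized operator. Instead we add to the equation a source near the intended singular set, which switches itself off once the solution has acquired enough mass. Degree theory solves the modified problem. When the source is concentrated on the singular set it disappears in the limit, but the mass survives. Several ingredients are borrowed. The regularity argument in Morrey spaces goes back to Pacard \cite{Pa2}, the blow-up method to Gidas-Spruck \cite{GS}, and the removal of small sets to Harvey-Polking \cite{HP}. Superposition over a dense subset is used in \cite{Pa1,CL}. A degree argument combined with an exact splitting into inner problems and a contractive outer problem appears in \cite{SZ}.

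\medskip

Our assumptions are the following.
\begin{enumerate}
\item[(A1)] $V$ lies in the Kato class $\cK_n$, that is,
$$\lim_{t\to0}\sup_{x\in\R^n}\int_{B_t(x)}|x-y|^{2-n}|V(y)|\,dy=0.$$
\item[(A2)] $\Sigma:=\min\spec(-\Delta+V)>0$.
\item[(A3)] $\Gamma\in L^\infty(\R^n)$.
\end{enumerate}
Let $P$ be the Borel set of all $y\in\R^n$ for which there is a number $\gamma(y)>0$ with
\begin{equation}\label{leb}
\lim_{t\to0}t^{-n}\int_{B_t(y)}|\Gamma(x)-\gamma(y)|\,dx=0 .
\end{equation}
It contains almost every point of $\{\Gamma>0\}$, and every such point at which $\Gamma$ is continuous. We write $\cH^d$ for Hausdorff measure and put
$$m:=\frac2{p-1},\qquad d:=n-\frac{2p}{p-1}=n-2-m .$$
Thus $pm=m+2$, and $d\geq0$ if and only if $p\geq\frac n{n-2}$.

\begin{definition}
A distributional solution of \eqref{nls} is a function $U\in L^p_{loc}(\R^n)$ such that $VU\in L^1_{loc}(\R^n)$ and $\int UL\phi\,dx=\int\Gamma|U|^{p-1}U\phi\,dx$ for all $\phi\in C_c^\infty(\R^n)$. Its singular set $\sing U$ consists of the points having no neighbourhood on which $U$ is essentially bounded.
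\end{definition}

\begin{theorem}[Existence]\label{thm1}
Assume (A1)--(A3) and $p\geq\frac n{n-2}$. Let $S\subset\R^n$ be a nonempty closed set satisfying one of the following conditions:
\begin{itemize}
\item[(a)] $\cH^d(P\cap S\cap O)>0$ for every open set $O$ which meets $S$;
\item[(b)] $p<\frac{n+2}{n-2}$ and $P\cap S$ is dense in $S$.
\end{itemize}
Then \eqref{nls} has distributional solutions $U$ of arbitrarily small $L^p(\R^n)$-norm such that:
\begin{itemize}
\item[(i)] $\sing U=S$ and $U\in L^1(\R^n)\cap L^p(\R^n)$. If $S$ is finite, then $U\in L^q(\R^n)$ for $1\leq q<\frac{n(p-1)}2$.
\item[(ii)] $U$ is a continuous weak solution in $\R^n\setminus S$, and it belongs to $H^1(\{\dist(\cdot,S)>\delta\})$ for every $\delta>0$.
\item[(iii)] For $\delta>0$ and $0<\mu<\sqrt\Sigma$ we have $|U(x)|\leq C_{\delta,\mu}e^{-\mu|x|}$ whenever $\dist(x,S)\geq\delta$.
\item[(iv)] $U>0$ almost everywhere.
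\end{itemize}
\end{theorem}

\begin{theorem}[Optimality]\label{thm2}
Assume (A1)--(A3) and $p>1$.
\begin{enumerate}
\item Equation \eqref{nls} has a distributional solution $U\geq0$ with $\sing U\neq\emptyset$ if and only if $p\geq\frac n{n-2}$ and $|\{\Gamma>0\}|>0$. In this case there is one satisfying (i)--(iv) with a compact set $S$ of finite $\cH^d$-measure.
\item If $V=\Gamma=1$, a distributional solution satisfying (i)--(iv) with $S=\{0\}$ exists if and only if $\frac n{n-2}\leq p<\frac{n+2}{n-2}$.
\end{enumerate}
\end{theorem}

\begin{remark}~
\begin{enumerate}
\item The hypotheses of \cite[Theorem 2]{MR} imply (A1)--(A3) and $0\in P$. So the choice $S=\{0\}$ extends that theorem to the optimal range of exponents, including the borderline case. It also removes the H\"older-type conditions, and gives positivity without assuming $\Gamma\geq0$.
\item Let $\Gamma$ be continuous and positive. For $\frac n{n-2}\leq p<\frac{n+2}{n-2}$ the singular sets of positive solutions are then exactly the closed sets (we disregard the empty set). For every $p\geq\frac n{n-2}$ one may take $S=\R^n$, or a self-similar Cantor set of dimension at least $d$.
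\item The nonexistence statements in Theorem~\ref{thm2} follow from known methods and are included to show that the ranges are exact.
\item For $p\geq\frac{n+2}{n-2}$ we do not characterize all singular sets. Theorem~\ref{thm2},(2) shows that some restriction is needed, while \cite{MP} suggests that (a) is not necessary.
\end{enumerate}
\end{remark}

Below, $B_t=B_t(0)$, $u_\pm=\max\{\pm u,0\}$, and $\|\cdot\|_q$ is the norm of $L^q(\R^n)$. Functions on subsets of $\R^n$ are extended by zero. The letter $c$ denotes positive constants which may change from line to line. We fix $0\leq\psi\in C_c^\infty(B_1)$ with $\int\psi=1$ and set $\psi_\delta=\delta^{-n}\psi(\cdot/\delta)$.

\section{Proof of Theorem \ref{thm1}}

In Section~\ref{s:local} we formulate a local problem which creates a singularity on a small compact set in the presence of a bounded background. It is analysed in Sections~\ref{s:a} and \ref{s:b}. In Section~\ref{s:glue} we couple countably many such problems, and in Section~\ref{s:prop} we verify (i)--(iv).

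\subsection{The Green operator}

By (A1), (A2) and \cite[Theorem B.7.2]{Si}, the operator $L^{-1}$ has a symmetric kernel $G$, continuous off the diagonal, such that
\begin{equation}\label{green}
0\leq G(x,y)\leq C_\mu|x-y|^{2-n}e^{-\mu|x-y|}\qquad\text{for every }\mu<\sqrt\Sigma .
\end{equation}
We write $G\nu=\int G(\cdot,y)\,d\nu(y)$ for measures and functions $\nu$. Fix $\mu_0\in(\sqrt\Sigma/p,\sqrt\Sigma)$ and let $X$ be the Banach space with norm $\|h\|_X=\|e^{\mu_0|\cdot|}h\|_\infty$. The following routine facts are proved in the Appendix.

\begin{lemma}\label{l:lin}
Let $\Omega$ be a bounded Borel set.
\begin{itemize}
\item[(i)] If $f\in L^2(\R^n)$ and $f\geq0$ a.e.\ on $\{Gf<0\}$, then $Gf\geq0$.
\item[(ii)] If $\nu$ is a finite signed measure, then $\|(1+|V|)G\nu\|_1\leq c|\nu|(\R^n)$ and $LG\nu=\nu$ in the sense of distributions.
\item[(iii)] $G:X\to X$ is bounded. $G:L^\infty(\Omega)\to X$ is compact, and its range consists of continuous functions.
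\item[(iv)] Let $K$ be compact, and let $f_k$ be bounded in $L^1(\Omega)$ with $|f_k|\leq C\dist(\cdot,K)^{-m-2}$. If $f_k\rightharpoonup\nu$ weakly as measures, then $1_{\{\dist(\cdot,K)\geq t\}}(Gf_k-G\nu)\to0$ in $X$ for all $t>0$.
\end{itemize}
\end{lemma}

We use the maximal function and the Morrey norm
$$\cM f(x):=\sup_{t>0}t^{-d}\int_{B_t(x)}|f|\,dy,\qquad[f]:=\sup_{x\in\R^n}\cM f(x).$$
The next estimate is a form of Hedberg's inequality \cite{He}.

\begin{lemma}\label{l:hed}
Let $\varrho\geq0$ be $1$-Lipschitz on $\R^n$ and $N=\|\varrho^{m+2}f\|_\infty$. Then
$$\varrho^m|Gf|\leq c\big(N^{\frac1p}[f]^{1-\frac1p}+[f]\big),\qquad\|Gf\|_\infty\leq c\|f\|_\infty^{\frac1p}[f]^{1-\frac1p}.$$
\end{lemma}
\begin{proof}
Split the integral at $|x-y|=t$ and decompose the outer part into dyadic annuli. By \eqref{green},
$$|Gf(x)|\leq ct^2\|f\|_{L^\infty(B_t(x))}+ct^{-m}[f].$$
For the first claim take $t=\frac12\varrho(x)\min\{1,([f]/N)^{1/(m+2)}\}$ and note that $\varrho\geq\frac12\varrho(x)$ on $B_t(x)$. For the second take $t^{m+2}=[f]/\|f\|_\infty$.
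\end{proof}

\subsection{The local problem}\label{s:local}

Put $g(b,w):=(b+w_+)_+^p-b_+^p$. For $w\geq0$ we have $g(b,w)=p\int_0^w(b+s)_+^{p-1}ds$, and therefore
\begin{equation}\label{g}
\max\{0,\tfrac12w^p-c\Lambda^{p-1}w\}\leq g(b,w)\leq2w^p+c\Lambda^{p-1}w\qquad(|b|\leq\Lambda).
\end{equation}
We call a compact set $E\subset P$ \emph{admissible} if it is of one of two types:
\begin{itemize}
\item[(a)] $0<\cH^d(E)<\infty$, $\inf_E\gamma>0$, and \eqref{leb} holds uniformly on $E$;
\item[(b)] $\frac n{n-2}<p<\frac{n+2}{n-2}$ and $E$ is a single point.
\end{itemize}

\begin{proposition}\label{p:loc}
Let $E$ be admissible and $\Lambda,\eta>0$. There are a compact set $\emptyset\neq K\subset E$, a Borel neighbourhood $\Omega\subset K+B_\eta$ of $K$ and constants $C_*,\delta_*>0$, and for each $\delta\in(0,\delta_*)$ there are
\begin{itemize}
\item a Borel set $D_\delta\subset\Omega$,
\item a bounded open neighbourhood $\cO_\delta$ of $0$ in $L^\infty(\Omega)$,
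\item a continuous map $s_\delta:L^\infty(\Omega)\to L^\infty(\Omega)$ with nonnegative values and relatively compact range,
\end{itemize}
such that the following holds for the equation
\begin{equation}\label{loc}
f=1_{D_\delta}\Gamma g(b,Gf)+\tau s_\delta(f),\qquad\|b\|_{L^\infty(\Omega)}\leq\Lambda,\quad0\leq\tau\leq1 .
\end{equation}
\begin{itemize}
\item[(L1)] Every $f\in\overline{\cO_\delta}$ satisfies
\begin{gather*}
|f|\leq C_*\dist(\cdot,K)^{-m-2},\qquad|Gf|\leq C_*\dist(\cdot,K)^{-m},\\
\|e^{\sqrt\Sigma|\cdot|}f\|_1\leq\eta,\qquad\|1_{\R^n\setminus\Omega}Gf\|_X\leq\eta .
\end{gather*}
If $\|f\|_\infty$ is small, then $\|1_\Omega\Gamma g(b,Gf)\|_\infty\leq\frac12\|f\|_\infty$ for all $b$ as in \eqref{loc}.
\item[(L2)] Equation \eqref{loc} has no solution on $\partial\cO_\delta$. For $\tau=0$ its only solution in $\cO_\delta$ is $0$.
\item[(L3)] Let $f_k\in\cO_{\delta_k}$ solve \eqref{loc} with $\tau=1$, $\delta=\delta_k\to0$ and $b=b_k$. Suppose that $b_k\to b$ in $L^\infty(\Omega)$ and $f_k\rightharpoonup\nu$ as measures. Then $w=G\nu$ is nonnegative and not essentially bounded, $\|w\|_{L^p(\Omega)}\leq\eta$, and $\nu=1_\Omega\Gamma g(b,w)\,dx$.
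\end{itemize}
\end{proposition}

We begin with the part of the proof which is common to both types. By Lemma~\ref{l:lin},(i) every solution of \eqref{loc} satisfies $Gf\geq0$. Both constructions depend on a small radius $r<\min\{1,\eta/7\}$ and on a small $\eps\in(0,1)$, which is chosen after $r$. We take $\delta_*=r$ and put
$$\varrho:=\delta+\dist(\cdot,K).$$
For some $y_0\in K$ we shall have $K+B_r\subset\Omega\subset B_{7r}(y_0)$, so that
\begin{equation}\label{small}
\|Gf\|_\infty\leq cr^2\|f\|_\infty,\qquad\|Gf\|_{L^1(\Omega)}\leq cr^2\|f\|_1\qquad(f\in L^\infty(\Omega)).
\end{equation}
Together with \eqref{g} this gives the last claim of (L1) when $\Lambda^{p-1}r^2$ is small. Moreover, all $f\in\overline{\cO_\delta}$ will satisfy
\begin{equation}\label{common}
\|\varrho^{m+2}f\|_\infty+[f]\leq C,\qquad\|f\|_1\leq C\eps
\end{equation}
with $C$ independent of $\delta$ and $\eps$. By Lemma~\ref{l:hed} this yields the first two bounds in (L1), and it yields the third for small $\eps$. For $x\notin\Omega$ and $t<r/2$, splitting the integral at $|x-y|=t$ gives
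$$|Gf(x)|\leq C'(t^2+t^{2-n}\eps)e^{-\mu_0|x|}$$
with $C'$ independent of $t,\delta,\eps$. Choosing first $t$ and then $\eps$ small we obtain the fourth bound. It remains to define the objects and to prove (L2) and (L3).

\subsection{Sets of type (a)}\label{s:a}

By Frostman's lemma \cite[Theorem 8.8]{Ma}, $E$ carries a nonzero measure $\sigma_0\geq0$ with $\sigma_0(B_t(x))\leq t^d$ for all $x,t$. For $d=0$ take a Dirac mass. Fix $y_0\in\supp\sigma_0$, let $K=E\cap\overline{B_r(y_0)}$ and let $\sigma$ be the restriction of $\sigma_0$ to $K$. Then $\sigma(K)>0$.

Decompose $\R^n\setminus K$ into Whitney cubes $Q$ with $\ell_Q:=\diam Q\leq\dist(Q,K)\leq4\ell_Q$, see \cite[Chapter VI]{St}. Define
\begin{gather*}
\Omega:=K\cup\bigcup_{\ell_Q\leq r}Q,\qquad D_\delta:=\bigcup_{2\delta<\ell_Q\leq r}Q,\qquad s_\delta(f):=\psi_\delta*\big((\eps-\cM f)_+\,\sigma\big),\\
\cO_\delta:=\{f\in L^\infty(\Omega):\|\varrho^{m+2}f\|_\infty<A\eps,\ [f]<A\eps\},
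\end{gather*}
where $A$ is fixed in Step 1. Then $K+B_r\subset\Omega\subset B_{7r}(y_0)$, $\varrho\leq6r$ on $\Omega$, and \eqref{common} holds. The map $s_\delta$ is Lipschitz continuous because $|\cM f-\cM\tilde f|\leq[f-\tilde f]$, and its range is bounded in $C^1$. Furthermore
\begin{equation}\label{source}
0\leq s_\delta(f)\leq c\eps\delta^{-m-2},\qquad\supp s_\delta(f)\subset K+B_\delta .
\end{equation}
In this subsection $c$ is independent of $A,\Lambda,r,\eps,\delta$. Once $A$ is fixed, we take $r$ and $\eps$ so small that
$$\kappa:=(A\eps)^{p-1}+\Lambda^{p-1}r^2$$
is as small as needed, in particular $\kappa A\leq1$. Let $f\in\overline{\cO_\delta}$ solve \eqref{loc} and put $w=Gf\geq0$.

\medskip\noindent
\emph{Step 1: The pointwise bound.} Lemma~\ref{l:hed} gives $w\leq cA\eps\varrho^{-m}$. By \eqref{g},
\begin{equation}\label{pot}
g(b,w)\leq c\kappa\varrho^{-2}w\quad\text{in }\Omega .
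\end{equation}
With \eqref{source} we get $\|\varrho^{m+2}f\|_\infty\leq c\kappa A\eps+c\eps\leq c_1\eps$, where $c_1$ does not depend on $A$. We fix $A:=2\max\{c_1,\,c_1|B_1|,\,4^d\}$.

\medskip\noindent
\emph{Step 2: The Morrey bound.} We claim that
\begin{equation}\label{morrey}
\int_{B_t(x)}|f|\,dy\leq\tfrac12A\eps t^d\qquad\text{for all }x,t.
\end{equation}
Since $\Omega\subset B_{7r}(y_0)$, it suffices to consider $t\leq7r$. For $t\leq\delta$ the claim follows from $|f|\leq c_1\eps\delta^{-m-2}$. Suppose that it fails for some $x$ and some $t\in(\delta,7r]$. For $y\in B_{3t}(x)$ we then have
$$\cM f(y)\geq(4t)^{-d}\int_{B_t(x)}|f|>\eps .$$
Hence $s_\delta(f)=0$ in $B_{2t}(x)$. Put $\tilde\varrho(y)=(2t-|y-x|)_+$ and $N=\|\tilde\varrho^{m+2}f\|_\infty<\infty$. By \eqref{g} and Lemma~\ref{l:hed},
$$N\leq c\|\tilde\varrho^mw\|_\infty^p+c\Lambda^{p-1}r^2\|\tilde\varrho^mw\|_\infty\leq c\kappa(N+A\eps).$$
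For small $\kappa$ this gives $N\leq c\kappa A\eps$. Thus $\int_{B_t(x)}|f|\leq|B_1|Nt^d\leq\frac12A\eps t^d$, a contradiction. Steps 1 and 2 show that $f\in\cO_\delta$.

\medskip\noindent
\emph{Step 3: No bounded solutions without source.} Let $F\in L^\infty(\Omega)$ satisfy $[F]\leq A\eps$ and $|F|\leq\|\Gamma\|_\infty g(b,GF)$. By \eqref{g}, Lemma~\ref{l:hed} and \eqref{small},
$$\|F\|_\infty\leq c\|GF\|_\infty^p+c\Lambda^{p-1}\|GF\|_\infty\leq c\kappa\|F\|_\infty ,$$
so $F=0$. This completes the proof of (L2).

\medskip\noindent
\emph{Step 4: The mass.} Let $\tau=1$ and $s=s_\delta(f)$. We show that
\begin{equation}\label{mass}
\eps\sigma(K)+\int_{D_\delta}w^p\,dx\leq c\int f\,dx .
\end{equation}
Let $Q$ be one of the cubes forming $D_\delta$. In $Q+B_{\ell_Q/2}$ the source vanishes, so by \eqref{pot} the function $w\in H^1(\R^n)$ solves $-\Delta w+(V-h)w=0$ there with $|h|\leq c\ell_Q^{-2}$. Rescale $Q$ to unit size. Since $\ell_Q\leq1$, this does not increase the Kato modulus of $V$. Harnack's inequality for Kato potentials \cite{CFG}, whose constant depends only on $n$ and this modulus, gives $\sup_Qw\leq c\inf_Qw$.

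Let $y\in K$ be a point closest to $Q$. Then $Q\subset\overline{B_{5\ell_Q}(y)}$. As \eqref{leb} is uniform on $E$, we have $\int_Q|\Gamma-\gamma(y)|\leq\omega(r)|Q|$, where $\omega(r)\to0$ as $r\to0$. With $\gamma_0=\inf_E\gamma$ we obtain from \eqref{g} and Harnack's inequality, for small $r$,
\begin{align*}
\int_Q\Gamma g(b,w)&\geq\gamma_0\int_Qg(b,w)-c\,\omega(r)\int_Q(w^p+\Lambda^{p-1}w)\\
&\geq\frac{\gamma_0}4\int_Qw^p-c\Lambda^{p-1}\int_Qw .
\end{align*}
Put $J=\int s+\int_{D_\delta}w^p$. Summing over $Q$ and using \eqref{small} we find
$$\int f\geq\min\{1,\gamma_0/4\}J-c\kappa\|f\|_1 .$$
The upper bound in \eqref{g} similarly gives $\|f\|_1\leq cJ+c\kappa\|f\|_1$. For small $\kappa$ it follows that
\begin{equation}\label{J}
J+\|f\|_1\leq c\int f .
\end{equation}
Now let $K'=\{y\in K:\cM f(y)>\eps/2\}$. The definition of $s$ gives $\eps\sigma(K\setminus K')\leq2\int s$. Each $y\in K'$ is the centre of a ball of radius $t\leq8r$ with $\eps t^d<2\int_{B_t(y)}|f|$. By Vitali's covering lemma there are disjoint balls of this kind, with radii $t_j$, whose fivefold enlargements cover $K'$. Hence
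$$\eps\sigma(K')\leq\eps\sum_j(5t_j)^d\leq c\|f\|_1 .$$
Together with \eqref{J} this proves \eqref{mass}.

\medskip\noindent
\emph{Step 5: Proof of (L3).} By Lemma~\ref{l:lin},(iv) we have $Gf_k\to w\geq0$ locally uniformly off $K$. Hence $f_k\to F:=1_\Omega\Gamma g(b,w)$ almost everywhere, with local bounds off $K$. Thus $\nu=F\,dx+\nu_K$, where $\nu_K$ is a signed measure on $K$. From \eqref{mass} and Fatou's lemma we get
$$\nu(\R^n)\geq\eps\sigma(K)/c>0,\qquad\int_\Omega w^p\leq cA\eps,\qquad[F]\leq A\eps .$$
In particular $\|w\|_{L^p(\Omega)}\leq\eta$ for small $\eps$.

We have $d=n-2p'$ with $p'=\frac p{p-1}$, and $\cH^d(K)<\infty$. By \cite[Lemmas 3.1 and 3.2]{HP} there are $\zeta_j\in C_c^\infty(K+B_{1/j})$ with $0\leq\zeta_j\leq1$ and $\zeta_j=1$ near $K$, which are bounded in $W^{2,p'}(\R^n)$. For $\phi\in C_c^\infty(\R^n)$, Lemma~\ref{l:lin},(ii) gives
$$\Big|\int\phi\zeta_j\,d\nu\Big|=\Big|\int wL(\phi\zeta_j)\,dx\Big|\leq C\|w\|_{L^p(K+B_{1/j})}+C\|Vw\|_{L^1(K+B_{1/j})}.$$
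The right-hand side tends to $0$ because $|K|=0$. The left-hand side tends to $|\int\phi\,d\nu_K|$. Hence $\nu_K=0$ and $F\neq0$. If $w$ were bounded, then $F$ would be bounded, contradicting Step 3. \qed

\subsection{Sets of type (b)}\label{s:b}

Here $0<d<n$ and $p<\frac{n+2}{n-2}$. We choose coordinates such that $K=E=\{0\}$ and write $\gamma=\gamma(0)$. We need two known facts on nonnegative solutions of $-\Delta v=\gamma v^p$. In $\R^n$ the only one is $v=0$, by \cite{GS}. In a domain $Z\neq\R^n$ they satisfy $v\leq C(n,p,\gamma)\dist(\cdot,\partial Z)^{-m}$, by \cite[Theorem 2.3]{PQS}.

\begin{lemma}\label{l:model}
There is $C_0>0$ with the following properties.
\begin{itemize}
\item[(i)] If $v\geq0$ is continuous and solves $-\Delta v=\gamma v^p$ in $\R^n\setminus\{0\}$, then $|x|^{m+2}v^p\leq C_0$.
\item[(ii)] If $v\geq0$ is bounded and solves $-\Delta v=\gamma v^p+t\psi_a$ in $\R^n$ with $a>0$, $t\geq0$, then $(a+|x|)^{m+2}(v^p+t\psi_a)\leq C_0$.
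\end{itemize}
\end{lemma}
\begin{proof}
Part (i) has just been quoted. In (ii) we may assume $a=1$ by scaling. Since $v$ dominates the Newtonian potential of $-\Delta v$, the number $\iota=\inf_{B_1}v$ satisfies $\iota^p+t\leq c\iota$. Hence $t\leq c$. Suppose there are solutions $v_k$ with $M_k=\sup v_k\to\infty$, and choose $x_k$ with $v_k(x_k)\geq M_k/2$. A subsequence of $M_k^{-1}v_k(x_k+M_k^{-1/m}\,\cdot)$ then converges to a nontrivial entire solution of $-\Delta v=\gamma v^p$, which is impossible. So $v\leq c$. The quoted estimate for $Z=\R^n\setminus\overline{B_1}$ finishes the proof.
\end{proof}

Let $A:=2(1+\|\Gamma\|_\infty)C_0$, assume $\eps\leq r^n$, and define
\begin{gather*}
\Omega=D_\delta:=B_r,\qquad s_\delta(f):=(\eps-\|f\|_1)_+\psi_\delta,\\
\cO_\delta:=\{f\in L^\infty(B_r):\|\varrho^{m+2}f\|_\infty<A,\ \|f\|_1<2\eps\}.
\end{gather*}
Since $d>0$, the bound $|f|\leq A|x|^{-m-2}$ implies $[f]\leq cA$. So \eqref{common} holds, and Lemma~\ref{l:hed} gives
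\begin{equation}\label{wb}
|f|\leq A(\delta+|x|)^{-m-2}\quad\Longrightarrow\quad|Gf|\leq c(\delta+|x|)^{-m}\qquad(\delta\geq0).
\end{equation}
From now on $c$ may depend on $A$, but not on $r,\eps,\delta$.

\medskip\noindent
\emph{Step 1: Blow-up limits.} Let $r_k\to0$ and $|b_k|\leq\Lambda$. Let $f_k\in L^\infty(B_{r_k})$ and $w_k=Gf_k$ satisfy
$$f_k=1_{B_{r_k}}\Gamma g(b_k,w_k)+s_k,\qquad s_k\geq0,\qquad\|f_k\|_1\leq2r_k^n .$$
Given $0<\lambda_k\leq cr_k$, put
$$v_k=\lambda_k^mw_k(\lambda_k\cdot),\qquad F_k=\lambda_k^{m+2}f_k(\lambda_k\cdot),\qquad\tilde s_k=\lambda_k^{m+2}s_k(\lambda_k\cdot).$$
Suppose that in an open set $Z$ the sequences $v_k,F_k$ are locally bounded and $\tilde s_k\to\tilde s$ locally uniformly. We claim that a subsequence of $v_k$ converges locally uniformly in $Z$ to a solution $v\geq0$ of
\begin{equation}\label{limit}
-\Delta v=\gamma v^p+\tilde s .
\end{equation}
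Indeed, $-\Delta v_k=F_k-V_kv_k$ with $V_k=\lambda_k^2V(\lambda_k\cdot)$. Let $B$ be a ball with $\overline B\subset Z$. By (A1) the Newtonian potential of $1_B|V_k|$ tends to $0$ uniformly. So in $B$ the function $v_k$ is the sum of a term tending to $0$ uniformly, the potential of $1_BF_k$, and a uniformly bounded harmonic function. This gives compactness. Next,
$$\lambda_k^{m+2}g(b_k,w_k)(\lambda_k\cdot)=g(\lambda_k^mb_k(\lambda_k\cdot),v_k)\to v^p$$
locally uniformly, and $\Gamma(\lambda_k\cdot)\to\gamma$ in $L^1_{loc}$ by \eqref{leb}. If $r_k/\lambda_k\to\infty$ along a subsequence, \eqref{limit} follows. Otherwise $\|F_k\|_1=\lambda_k^{-d}\|f_k\|_1\leq cr_k^{n-d}\to0$. Since $v_k\leq c|\cdot|^{2-n}*|F_k|$, we then get $v=0$ and $\tilde s=0$, and \eqref{limit} holds again.

\medskip\noindent
\emph{Step 2: No bounded solutions without source.} If $r$ is small, then $f=0$ is the only $f\in L^\infty(B_r)$ with
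$$f=1_{B_r}\Gamma g(b,Gf),\qquad|f|\leq A|x|^{-m-2},\qquad\|f\|_1\leq2r^n .$$
Otherwise there are such $f_k\neq0$ with $r_k\to0$. Let $M_k=\max w_k=w_k(x_k)>0$ and $\lambda_k=M_k^{-1/m}$. By \eqref{g} and \eqref{small},
$$M_k\leq cr_k^2(M_k^p+\Lambda^{p-1}M_k),$$
so $\lambda_k\leq cr_k$ for large $k$. By \eqref{wb} we have $|x_k|\leq c\lambda_k$. As $0\leq v_k\leq1=v_k(x_k/\lambda_k)$ and $F_k$ is bounded, Step 1 produces a nontrivial entire solution of $-\Delta v=\gamma v^p$. This is a contradiction.

\medskip\noindent
\emph{Step 3: Proof of (L2).} Step 2 covers the case $\tau=0$. Let $f\in\overline{\cO_\delta}$ solve \eqref{loc}. If $\|f\|_1\geq\eps$, the source would vanish and Step 2 would give $f=0$. So $\|f\|_1<\eps$.

It remains to show that $\|\varrho^{m+2}f\|_\infty<A$ for small $r$, uniformly in $\eps,\delta,\tau,b$. If not, there are $r_k\to0$, solutions $f_k\in\overline{\cO_{\delta_k}}$ with sources $s_k$, and points $x_k\in B_{r_k}$ such that $\lambda_k:=\delta_k+|x_k|\leq2r_k$ satisfies
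$$\lambda_k^{m+2}\big(\|\Gamma\|_\infty g(b_k,w_k)+s_k\big)(x_k)\geq\tfrac34A .$$
We may assume $a_k:=\delta_k/\lambda_k\to a$ and $x_k/\lambda_k\to y$, so that $a+|y|=1$. We have $\tilde s_k=t_k\psi_{a_k}$ with $t_k\geq0$, and by \eqref{wb}
$$|F_k|\leq A(a_k+|\cdot|)^{-m-2},\qquad v_k\leq c(a_k+|\cdot|)^{-m}.$$
If $a>0$, these bounds and the equation show that $t_k$ is bounded, and Step 1 applies with $Z=\R^n$ and $\tilde s=t\psi_a$. If $a=0$, it applies with $Z=\R^n\setminus\{0\}$ and $\tilde s=0$. In both cases Lemma~\ref{l:model} gives the contradiction
$$\tfrac34A\leq\|\Gamma\|_\infty v(y)^p+\tilde s(y)\leq(1+\|\Gamma\|_\infty)C_0=\tfrac12A .$$

\medskip\noindent
\emph{Step 4: Proof of (L3).} As before, $Gf_k\to w\geq0$ locally uniformly off $0$. Both $f_k$ and $1_{B_r}\Gamma g(b_k,Gf_k)$ converge almost everywhere to $F=1_{B_r}\Gamma g(b,w)$. Both are dominated by a multiple of $|x|^{-m-2}\in L^1(B_r)$. Hence $\nu=F\,dx$ and $\|s_{\delta_k}(f_k)\|_1\to0$. The latter means $(\eps-\|F\|_1)_+=0$, so $F\neq0$. By Step 2, $w$ is unbounded. Finally \eqref{wb} gives $\|w\|_{L^p(B_r)}^p\leq cr^d\leq\eta^p$ for small $r$. This completes the proof of Proposition~\ref{p:loc}. \qed

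\subsection{Superposition}\label{s:glue}~

\medskip\noindent
\emph{Step 1: Choice of the sets.} There are pairwise disjoint admissible sets $E_i\subset S$, indexed by $I=\N$ or by a finite initial segment $I$ of $\N$, such that every open set meeting $S$ contains one of them.

If (b) holds or $d=0$, take the points of a countable dense subset of $P\cap S$. Otherwise let $O_1,O_2,\dots$ be the balls with rational centre and radius which meet $S$. Every Borel set of positive $\cH^d$-measure contains a compact set of finite positive measure \cite[Theorem 4.10]{Fa}, and $\cH^d$ has no atoms. So there are compact sets $E_i'\subset P\cap S\cap O_i$ with
$$0<\cH^d(E'_{i+1})\leq\tfrac13\cH^d(E'_i)<\infty .$$
The sets $E_i'\setminus\bigcup_{j>i}E_j'$ are disjoint and have positive measure. By Egorov's theorem and inner regularity, each contains an admissible set $E_i$.

\medskip\noindent
\emph{Step 2: Choice of the constants.} Let $\eta_0>0$ be so small that $p\|G\|_{X\to X}\|\Gamma\|_\infty(2\eta_0)^{p-1}\leq\frac12$. By the contraction principle, for $\|h\|_X\leq\eta_0$ the equation
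$$b=h+G(\Gamma b_+^p)$$
has a unique solution $b=R(h)$ with $\|b\|_X\leq2\eta_0$, and $R$ is Lipschitz continuous.

Put $\theta_1=1$ and $\theta_i=\frac12\dist(E_i,\bigcup_{j<i}E_j)$ for $i\geq2$. We apply Proposition~\ref{p:loc} successively to the sets $E_i$ with
$$\eta_i:=\min\{2^{-i}\eta_0,\theta_i\},\qquad\Lambda_i:=2\eta_0+\theta_i^{-m}\sum_{j<i}C_{*,j},$$
and mark the resulting objects with the index $i$. Note that $\dist(\Omega_i,K_j)\geq\theta_i$ for $j<i$.

\medskip\noindent
\emph{Step 3: Finitely many sources.} Fix $k\in\N$, let $I_k=\{i\in I:i\leq k\}$, and use $\delta=\delta_{*,i}/(k+1)$ in the $i$-th problem. We omit $\delta$ from the notation and put $\cO=\prod_{i\in I_k}\cO_i$. For $f=(f_i)\in\overline\cO$ define
\begin{equation}\label{def}
\begin{gathered}
w_i=Gf_i,\qquad h=\sum_i1_{\R^n\setminus\Omega_i}w_i,\\
b_0=R(h),\qquad b_i=b_{i-1}+1_{\Omega_i}(w_i)_+,
\end{gathered}
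\end{equation}
and
$$T_\tau(f)_i:=1_{D_i}\Gamma g(b_{i-1},w_i)+\tau s_i(f_i).$$
By (L1) we have $\|h\|_X\leq\eta_0$ and $|b_{i-1}|\leq\Lambda_i$ on $\Omega_i$. By Lemma~\ref{l:lin},(iii), $T_\tau$ is a compact homotopy.

Each component of a fixed point solves an equation of the form \eqref{loc}. So by (L2) there is no fixed point on $\partial\cO$, and $0$ is the only fixed point of $T_0$. By (L1) we have $\|T_0(f)\|\leq\frac12\|f\|$ near $0$. The Leray-Schauder degree therefore satisfies
$$\deg(\mathrm{id}-T_1,\cO,0)=\deg(\mathrm{id}-T_0,\cO,0)=1,$$
and $T_1$ has a fixed point in $\cO$.

For this fixed point, $w_i\geq0$ for $i\in I_k$. Put $w_0=b_0-h=G(\Gamma(b_0)_+^p)$ and
$$U_k:=b_0+\sum_{i\in I_k}1_{\Omega_i}w_i=w_0+\sum_{i\in I_k}w_i=G\Big(\Gamma(b_0)_+^p+\sum_{i\in I_k}f_i\Big).$$
On $\{U_k<0\}$ all the $b_i$ are negative, so the last bracket equals $\sum s_i(f_i)\geq0$ there. Lemma~\ref{l:lin},(i) gives $U_k\geq0$.

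\medskip\noindent
\emph{Step 4: The limit.} We now mark the objects of Step 3 with a second index $k$. Along a diagonal subsequence, $f_{i,k}\rightharpoonup\nu_i$ for every $i\in I$. Put $w_i=G\nu_i$, define $h,b_i$ by \eqref{def} with the sum taken over $I$, and let $w_0=b_0-h$.

Lemma~\ref{l:lin},(iv) and (L1) give $h_k\to h$ in $X$. Consequently $b_{0,k}\to b_0$ in $X$, and $b_{i-1,k}\to b_{i-1}$ uniformly on $\Omega_i$. By (L3), each $w_i$ with $i\in I$ is nonnegative and unbounded, $\|w_i\|_{L^p(\Omega_i)}\leq\eta_i$, and $\nu_i$ has the density
$$F_i=\Gamma\big((b_i)_+^p-(b_{i-1})_+^p\big).$$
Put $F_0=\Gamma(b_0)_+^p$ and
$$U:=b_0+\sum_{i\in I}1_{\Omega_i}w_i=w_0+\sum_{i\in I}w_i .$$
The first series converges in $L^p(\R^n)$, and $\|U\|_p\leq c\eta_0$ is as small as we wish. Its partial sums are the $b_i$. Hence the telescoping series $F:=F_0+\sum_{i\in I}F_i$ converges in $L^1(\R^n)$ to $\Gamma U_+^p$, and $U=GF$.

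Since $w_{i,k}\to w_i$ almost everywhere and $\|w_{i,k}\|_1\leq c\eta_i$ for $i\in I$, we have $U_k\to U$ locally in measure. Thus $U\geq0$. By Lemma~\ref{l:lin},(ii), $U\in L^1(\R^n)$ is a distributional solution of \eqref{nls}.

\subsection{Decay, singular set and positivity}\label{s:prop}

The bounds in (L1) pass to the limit, and $|F_0|\leq ce^{-p\mu_0|x|}$ with $p\mu_0>\sqrt\Sigma$. Hence $e^{\sqrt\Sigma|\cdot|}F\in L^1(\R^n)$. Given $\delta>0$, only finitely many $\Omega_i$ meet $\{\dist(\cdot,S)\geq\delta/2\}$, because $\eta_i\leq2^{-i}\eta_0$. So $|F|\leq C_\delta e^{-\sqrt\Sigma|x|}$ on this set. For $\dist(x,S)\geq\delta$ we obtain from \eqref{green}
$$U(x)\leq C\int_{B_{\delta/2}(x)}|x-y|^{2-n}e^{-\sqrt\Sigma|y|}\,dy+C\int_{\R^n}e^{-\mu|x-y|}|F(y)|\,dy\leq Ce^{-\mu|x|}.$$
This proves (iii). The same splitting shows that $U$ is continuous off $S$.

Next, $\Delta U=VU-F\in L^1(\R^n)$. Apply the identity $\Delta(u^2)=2|\nabla u|^2+2u\Delta u$ to mollifications of $U$ and test with a cut-off function. For $\dist(x,S)>\delta$ and $B=B_{\delta/2}(x)$ this gives
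$$\int_{B_{\delta/4}(x)}|\nabla U|^2\leq C\sup_BU^2+C\sup_BU\int_B|\Delta U|\leq Ce^{-2\mu|x|},$$
and (ii) follows.

In particular $\sing U\subset S$. Conversely, for each $i\in I$ we have $U\geq w_i-\|w_0\|_\infty$, where $w_i$ is unbounded but is bounded outside every neighbourhood of $K_i$. So the closed set $\sing U$ meets every $E_i$, and therefore contains $S$. If $S$ is finite, then $I$ is finite and $U\leq c+c\dist(\cdot,S)^{-m}$. With (iii) this gives $U\in L^q(\R^n)$ for $1\leq q<n/m$, and (i) is proved.

Finally, $-\Delta U+aU\geq0$ with $a=V_++\|\Gamma\|_\infty U^{p-1}\in L^1_{loc}(\R^n)$, and $aU,\Delta U\in L^1(\R^n)$. By the strong maximum principle of Ancona and Brezis-Ponce \cite[Theorem 1]{BP}, a nonnegative function with these properties which vanishes on a set of positive measure vanishes identically. This proves (iv). \qed

\section{Proof of Theorem \ref{thm2}}

\subsection{Proof of Theorem \ref{thm2},(1)}

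Let $p\geq\frac n{n-2}$ and $|\{\Gamma>0\}|>0$. Then $|P|>0$, so $P$ contains a compact set $E$ with $0<\cH^d(E)<\infty$. The support $S$ of the restriction of $\cH^d$ to $E$ satisfies (a), and Theorem~\ref{thm1} applies.

Conversely, let $U\geq0$ be a distributional solution. We use \cite[Theorem C.1.1]{Si}: if $W$ is locally of Kato class, $z,Wz\in L^1_{loc}$ and $-\Delta z+Wz=0$, then $z$ is continuous. If $p<\frac n{n-2}$, then $\frac p{p-1}>\frac n2$, and as in \cite{MR} this applies to $U$ with $W=V-\Gamma U^{p-1}$.

Now suppose $\Gamma\leq0$, so that $-\Delta U\leq V_-U$. Let $\Phi$ be the fundamental solution of $-\Delta$. By (A1), for every small ball $B$ the operator $Tz=\Phi*(1_BV_-z)$ has norm at most $\frac12$ on $Y=L^1(B,V_-dx)$. It is also bounded from $Y$ to $L^1(B)$. The function $U-\Phi*(1_{2B}V_-U)$ is subharmonic in the doubled ball $2B$, hence at most some $C>0$ on $B$. Thus $U\leq H+TU$ in $B$, where
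$$H=C+\Phi*(1_{2B\setminus B}V_-U)\in Y\cap L^1(B)$$
is harmonic in $B$. Iteration gives $U\leq z:=\sum_{j\geq0}T^jH$. Since $z\in Y\cap L^1(B)$ solves $-\Delta z=V_-z$ in $B$, it is continuous there. So $\sing U=\emptyset$. \qed

\subsection{Proof of Theorem \ref{thm2},(2)}

By Theorem~\ref{thm1} and part (1), we only have to exclude $p\geq\frac{n+2}{n-2}$. We combine moving planes in integral form \cite{CLO} with a Pohozaev identity as in \cite{NS}. Let $U$ be a solution as in the statement. Since $U,U^p\in L^1(\R^n)$, the Fourier transform gives $U=G*U^p$. Here $G$ is the Bessel kernel, which is radial and strictly decreasing.

\medskip\noindent
\emph{Step 1: Symmetry.} Fix a unit vector $e$. For $\lambda>0$ let $H_\lambda=\{x\cdot e>\lambda\}$, let $x^\lambda$ be the reflection of $x$ in $\partial H_\lambda$, and put $U_\lambda(x)=U(x^\lambda)$. Then
\begin{equation}\label{mp}
U(x)-U_\lambda(x)=\int_{H_\lambda}\big(G(x-y)-G(x^\lambda-y)\big)(U^p-U_\lambda^p)(y)\,dy,
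\end{equation}
and the kernel is positive for $x\in H_\lambda$. Let $A_\lambda=\{x\in H_\lambda:U>U_\lambda\}$ and $z=1_{A_\lambda}(U-U_\lambda)$. Then $z\leq G*(pU^{p-1}z)$, and the Hardy-Littlewood-Sobolev inequality gives
$$\|z\|_{\frac{2n}{n-2}}\leq c\|U^{p-1}\|_{L^{n/2}(A_\lambda)}\|z\|_{\frac{2n}{n-2}}.$$
All norms are finite by (iii). So $|A_\lambda|=0$ whenever $\|U^{p-1}\|_{L^{n/2}(A_\lambda)}$ is small, in particular for large $\lambda$.

The set of $\lambda>0$ with $|A_\lambda|=0$ is closed in $(0,\infty)$ by continuity. It is also open. Indeed, if $\lambda_0$ belongs to it, then $U<U_{\lambda_0}$ a.e.\ in $H_{\lambda_0}$ by \eqref{mp}, because $U_{\lambda_0}$ is unbounded there and $U$ is not. Dominated convergence then gives $\|U^{p-1}\|_{L^{n/2}(A_\lambda)}\to0$ as $\lambda\to\lambda_0$. Hence $U\leq U_\lambda$ in $H_\lambda$ for all $\lambda>0$ and all $e$. So $U=U(r)$ is radial and nonincreasing.

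\medskip\noindent
\emph{Step 2: The Pohozaev identity.} For $r\leq1$ the integral equation and monotonicity give $r^2U(r)^p\leq cU(r)$. Thus $U\leq cr^{-m}$, and $|U'|\leq cr^{-m-1}$ by interior estimates. The function
$$\Pi(r)=r^n\Big(\frac{U'^2}2-\frac{U^2}2+\frac{U^{p+1}}{p+1}\Big)+\frac{n-2}2r^{n-1}UU'$$
tends to $0$ at infinity and satisfies
$$\Pi'(r)=r^{n-1}\Big(\big(\tfrac n{p+1}-\tfrac{n-2}2\big)U^{p+1}-U^2\Big)<0 .$$
Hence $\Pi(0+)>0$. For $p>\frac{n+2}{n-2}$ this contradicts $|\Pi(r)|\leq cr^{n-2-2m}\to0$.

For $p=\frac{n+2}{n-2}$ put $v(t)=e^{mt}U(e^t)$. Then $v,v'$ are bounded for $t\leq0$, and
$$v''=(m^2+e^{2t})v-v^p,\qquad\Pi(e^t)=\tfrac12v'^2-\tfrac12(m^2+e^{2t})v^2+\tfrac1{p+1}v^{p+1}.$$
A subsequence of the translates $v(\cdot-j)$ converges to a nonnegative solution of $v''=m^2v-|v|^{p-1}v$ on $\R$ with energy $\Pi(0+)>0$. But every solution of this equation with positive energy changes sign. \qed

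\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{l:lin}]
(i) Kato potentials are form bounded with relative bound zero \cite{Si}. So by (A2) the form $\langle u,v\rangle_V=\int(\nabla u\cdot\nabla v+Vuv)$ is an equivalent scalar product on $H^1(\R^n)$, and $u=Gf\in H^1(\R^n)$ satisfies $\langle u,\cdot\rangle_V=\int f\,\cdot$. Testing with $u_-$ gives $-\langle u_-,u_-\rangle_V=\int fu_-\geq0$. Hence $u_-=0$.

For the remaining parts write $G=G_t+G^t$, where $G^t$ is continuous on $\R^n\times\R^n$, $0\leq G^t\leq G$, and $G_t$ vanishes for $|x-y|\geq t$.

(ii) By (A1) and \eqref{green} we have $\sup_y\int(1+|V(x)|)G(x,y)\,dx<\infty$, which is the stated bound. For $\phi,f\in C_c^\infty(\R^n)$,
$$\int f\phi=\langle Gf,\phi\rangle_V=\int(Gf)L\phi=\int f\,G(L\phi).$$
The function $G(L\phi)$ is continuous, since $G_t(L\phi)\to0$ uniformly as $t\to0$ by (A1). So $G(L\phi)=\phi$ everywhere, and Fubini's theorem gives $\int(G\nu)L\phi=\int\phi\,d\nu$.

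(iii), (iv) Boundedness on $X$ follows from \eqref{green} with $\mu>\mu_0$. The same estimate shows that $e^{\mu_0|x|}Gf(x)\to0$ as $|x|\to\infty$, uniformly for $f$ in bounded subsets of $L^1(\Omega)$. It therefore suffices to argue on compact sets, which in (iv) are disjoint from $K$. There the contribution of $G_t$ is uniformly $O(t^2)$, for $\nu$ as well as for $f_k$. The contribution of $G^t$ is equicontinuous, and in (iv) it converges pointwise. The Arzel\`a-Ascoli theorem gives both claims.
\end{proof}

\end{document}
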